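\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ave}{\mathbb{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Bases in all subspaces and quotients]{An example of a Banach space without weak Hilbert subspaces all of whose subspaces and quotients have bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable reflexive Banach space $X$ such that every subspace of every quotient of $X$ has a Schauder basis, although none of the infinite dimensional ones is a weak Hilbert space, or even asymptotically Hilbertian. Moreover, two such spaces can be chosen so that their direct sum has a subspace failing the approximation property. This answers questions raised by Casazza, Garc\'{\i}a and Johnson.
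\end{abstract}

\maketitle

\section{Introduction}

How close to Hilbert space must a Banach space be if all of its subspaces have Schauder bases? Casazza, Garc\'{\i}a and Johnson \cite{CGJ} found two spaces, each having the approximation property hereditarily, whose direct sum has a subspace failing it. They asked whether the summands could be made to have a basis in every subspace. They also pointed to an obstacle, the open question whether every space with a basis in every subspace is a weak Hilbert space. A positive answer would rule out such an example. We settle both questions, for quotients as well as for subspaces.

Call a subspace of a quotient of $X$ a \textsl{subquotient} of $X$. We construct an infinite dimensional separable reflexive space $X$ with these two properties.
\begin{enumerate}
\item[(a)] \emph{Every infinite dimensional subquotient of $X$ has a Schauder basis, with basis constant at most an absolute constant.}
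\item[(b)] \emph{No infinite dimensional subquotient of $X$ is asymptotically Hilbertian. In particular, none is a weak Hilbert space.}
\end{enumerate}
We then prove:
\begin{enumerate}
\item[(c)] \emph{There are two spaces $Z_1$, $Z_2$ satisfying {\rm(a)} and {\rm(b)} such that $Z_1\oplus Z_2$ has a subspace which fails the approximation property.}
\end{enumerate}

Let us recall the terms. A space is \textsl{asymptotically Hilbertian} if there is a $K$ such that, for each $m$, some subspace of finite codimension has all of its $m$-dimensional subspaces $K$-isomorphic to $\ell_2^m$. It is a \textsl{weak Hilbert space} if each finite dimensional subspace contains a subspace of proportional dimension which is uniformly Euclidean and uniformly complemented. Pisier \cite{P} showed that weak Hilbert spaces are asymptotically Hilbertian and have the approximation property.

The first non-Hilbertian space with a basis in every subquotient is due to Johnson \cite{J}. Nielsen and Tomczak-Jaegermann \cite{NT} proved that every separable weak Hilbert lattice has this property. As far as we know, all published examples are weak Hilbert spaces. Johnson and Szankowski \cite{JS} obtained the hereditary approximation property for every space whose $n$-dimensional subspaces move away from $\ell_2^n$ slowly enough, but their theorem does not give bases. Indeed, Szarek's construction \cite{S} yields subspaces without bases in spaces of this kind. Mankiewicz and Tomczak-Jaegermann \cite{MT} showed that $X$ is isomorphic to a Hilbert space if every subquotient of $\ell_2(X)$ has a basis. By (a) and (b), nothing similar holds for $X$ itself.

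Szarek's method strings together finite dimensional spaces with large basis constants, so that each is followed by a tail which looks Euclidean in the relevant dimension. Our space has no such tails. We single out a class $\cC$ of finite dimensional spaces and prove three things. Every infinite dimensional subquotient of $X$ contains well complemented copies of all members of $\cC$, arbitrarily far out. Every subspace which is far out in comparison with its dimension is close to a member of $\cC$. Finally, each member of $\cC$ acquires a good basis when a suitable second member is added to it. A basis can then be built by repeatedly borrowing the missing piece from far out.

Several of the tools are borrowed too. The coding comes from Maurey and Rosenthal \cite{MR} and Gowers and Maurey \cite{GM}. Odell and Schlumprecht \cite{OS} used coding to place all finite monotone bases in every block subspace of a space. Rapid growth conditions like ours appear there and in \cite{AM}. Ferenczi \cite{F} used interpolation to make a coded space uniformly convex. Obtaining projections and bases by adding complemented pieces goes back to \cite{JRZ} and \cite{Pe}. The new points are a way to insert an arbitrary member of $\cC$ without enlarging $\cC$, and an argument which finds the inserted copies in quotients.

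\section{The example}

Scalars are real. The letter $C$ denotes absolute constants, which may change from line to line and do not depend on the parameters chosen below.

For a seminorm $p$, let $\kappa_N(p)$ be the least $\kappa\ge1$ such that
\[
\sum_{i\le N}p\Bigl(\sum_{j\le N}a_{ij}x_j\Bigr)^2\le\kappa^2\sum_{j\le N}p(x_j)^2
\]
for all vectors $x_j$ and all contractions $(a_{ij})$ on $\ell_2^N$. This quantity increases with $N$ and is at most $\sqrt N$. It does not increase when $p$ is composed with a linear map, or on passing to a quotient or to the dual. For an $\ell_2$-sum it is at most the supremum over the summands. Averaging over signs, we have
\begin{equation}\label{type}
\Ave\, p\Bigl(\sum_{i\le n}\pm x_i\Bigr)^2\le\kappa_N(p)^2\sum_{i\le n}p(x_i)^2\qquad(N\ge2^n).
\end{equation}
The distance from a Banach space to Hilbert space equals $\sup_N\kappa_N$ (see \cite[Chapter 2]{P2}). So, by compactness, for each $n$ all large $N$ have the following property:
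\begin{equation}\label{euclid}
\dim E\le n\ \text{ and }\ \kappa_N(E)\le2\quad\Longrightarrow\quad d(E,\ell_2^{\dim E})\le4 .
\end{equation}

We also need real interpolation. Given seminorms $s\le q$ and $0<\tau<1$, put
\begin{gather*}
K(t,w)^2=\inf\{q(w_1)^2+t^2s(w_0)^2: w=w_0+w_1\},\\
[s,q]_\tau(w)^2=\gamma\int_0^\infty t^{-2\tau}K(t,w)^2\,\frac{dt}t ,
\end{gather*}
where $\gamma^{-1}=\int_0^\infty t^{1-2\tau}(1+t^2)^{-1}dt$. Then
\begin{equation}\label{smooth}
s\le[s,q]_\tau\le s^\tau q^{1-\tau},\qquad \kappa_N([s,q]_\tau)\le\kappa_N(q)N^{\tau/2}.
\end{equation}
The lower bound follows from $K(t,w)^2\ge s(w)^2t^2/(1+t^2)$. For the upper bound, split $w$ into two multiples of itself. For the last estimate, a matrix with norms at most $\alpha$ on $\ell_2^N(q)$ and $\beta$ on $\ell_2^N(s)$ has norm at most $\alpha^{1-\tau}\beta^\tau$ on the interpolated space, by a change of the variable $t$. A projection which is contractive for $s$ and $q$ is contractive for $[s,q]_\tau$, and on its range $[s,q]_\tau$ can be computed within that range.

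\subsection*{The parameters and the class $\cC$}
Put $c_j=1+1/(j+1)$. We shall choose increasing sequences $(N_j)_{j\ge0}$ and $(\Lambda_j)_{j\ge1}$. A \textsl{model of order $k$} is a finite dimensional space with a norm $(h^2+\sum_{j=1}^kp_j^2)^{1/2}$, where $h$ is a Euclidean norm and the $p_j$ are seminorms with
\[
p_j\le\Lambda_jh,\qquad\kappa_{N_{j-1}}(p_j)\le c_{j-1}.
\]
Let $\cC$ be the class of quotients of models of all orders. It contains the Euclidean spaces and is closed under subspaces, quotients and finite $\ell_2$-sums.

Start with $n_0=2$ and a large $N_0$. At step $k\ge1$ make the following choices, in this order.
\begin{enumerate}
\item[(i)] Choose a model $H_k$ of order $k-1$ and a quotient map $\pi_k:H_k\to F_k$. We require that every quotient of a model of order $k-1$ and dimension at most $k$ is $2$-isomorphic to a $1$-complemented subspace of $F_k$. A finite $\ell_2$-sum does this, by compactness. Put $d_k=\dim F_k$. Identify $F_k$ with $\R^{d_k}$ so that the quotient of the Euclidean norm of $H_k$ is the usual norm $|\cdot|$.
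\item[(ii)] Choose $0<\tau_k<1$ with $c_kN_{k-1}^{\tau_k/2}\le c_{k-1}$.
\item[(iii)] Choose any $\Lambda_k\ge n_{k-1}^4$.
\item[(iv)] Choose a multiple $n_k$ of $d_k$, with $n_k\ge\max(d_k^3,\Lambda_k)$, such that $\delta_k=(d_k/n_k)^{1/2}$ satisfies $\delta_k^{\tau_k}\le\Lambda_k^{-2}$.
\item[(v)] Choose $N_k\ge\max(2^{n_k},N_{k-1})$ large.
\end{enumerate}
How large $N_0,N_1,\dots$ must be is specified after Claim \ref{besov}, in terms of the preceding choices only. Note that $\sum_j\Lambda_j^{-1}\le1/2$, that $\sum_{j\le k}\Lambda_j\le2\Lambda_k$, and that $|a|\le\|a\|\le\Lambda_k|a|$ on $F_k$.

\subsection*{The norm}
Fix disjoint infinite sets of integers $J_k\subset(k,\infty)$, $k\ge1$. For $m\in J_k$ put $E_m=\R\oplus_2H_k$, and extend $\pi_k$ to $E_m$ by letting it vanish on $\R$. For all other $m\ge1$ put $E_m=\R$. Each $E_m$ is a model of order less than $m$. Denote its data by $h_m$ and $p_{m,j}$, with $p_{m,j}=0$ beyond its order. Let $V$ be the space of finitely supported sequences $x=(x(m))$ with $x(m)\in E_m$. Let $P_L$ be the projection onto the first $L$ coordinates and put $V_L=P_LV$.

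Fix bases in the $E_m$. For each $k$ consider the sequences $(f_1,\dots,f_i)$, $0\le i<n_k$, of finitely supported rational functionals on $V$. Choose an injection $\sigma_k$ from these sequences into $J_k$ such that $\sigma_k(f_1,\dots,f_i)$ exceeds both $\sigma_k(f_1,\dots,f_{i-1})$ and the supports of $f_1,\dots,f_i$. We call $\sigma_k(t')$ a \textsl{descendant} of $\sigma_k(t)$ if $t'$ properly extends $t$.

We shall define seminorms $\theta_1,\theta_2,\dots$ on $V$, where $\theta_m$ depends only on the coordinates from $m$ on. The indices $m$ are called \textsl{levels}. An \textsl{array} is a sequence $w=(w_m)$ of vectors for which
\[
q(w)=\Bigl(\sum_m\theta_m(w_m)^2\Bigr)^{1/2}
\]
is finite. For a vector $x$ and a set $I$ of levels, $x_I$ is the array with entry $x$ at the levels in $I$ and $0$ elsewhere. Put $q_l(x)=q(x_{>l})$. An \textsl{array functional} is a finite family $u=(u_m)$ of finitely supported functionals, acting by $u(w)=\sum u_m(w_m)$. Its levels are the $m$ with $u_m\ne0$, and its support is the union of the supports of the $u_m$. Its norm is $q^*(u)=(\sum\theta_m^*(u_m)^2)^{1/2}$.

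For an array $w$ with levels above $l$, let $s_l(w)$ be the supremum of $|\phi(w)|$ over the following two kinds of functionals. Here $n=n_l$, $d=d_l$, and $\alpha(i)\in\{1,\dots,d\}$ is the residue of $i$ modulo $d$.
\begin{enumerate}
\item[(A)] $\phi=n^{-1/2}(u^1+\dots+u^n)$, where the $u^i$ are array functionals with levels above $l$ and $q^*(u^i)\le1$. For $i<i'$, every level of $u^{i'}$ must exceed the support of $u^i$ and must not be a descendant of a level of $u^i$. Zero terms are allowed.
\item[(B)] For $r\le n$ and $b\in\R^d$ with $|b|\le1$,
\[
\phi(w)=\frac1{2\sqrt n}\sum_{i\le r}\Bigl(\sqrt d\,b_{\alpha(i)}f_i(w_{m_i})-\bigl\langle b,\pi_l\bigl(w_{m_i}(m_i)\bigr)\bigr\rangle\Bigr).
\]
Here the $f_i$ are finitely supported and rational, $m_i=\sigma_l(f_1,\dots,f_{i-1})$, and $|f_i|\le\theta_{m_i}$.
\end{enumerate}
In both cases $q^*(\phi)\le1$, and each term of the sum, including the scalar factor in front, has norm at most $\delta_l$. Now set
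\begin{gather*}
G_l=\Lambda_l[s_l,q]_{\tau_l},\qquad G_l(x)=G_l(x_{>l}),\\
S_l(x)^2=h_l(x(l))^2+\sum_{m>l}p_{m,l}(x(m))^2,\qquad\theta_l^2=S_l^2+G_l^2 .
\end{gather*}

On $V_L$, using only levels and supports in $[1,L]$, these formulas define $\theta_L,\dots,\theta_1$ by downward induction. Both (A) and (B) are stable under composition with $P_L$. In (B) this stops the sum at the last $i$ with $m_i\le L$ and replaces that $f_i$ by $f_iP_L$. Downward induction therefore shows that $P_L$ is contractive for every $\theta_l$ and that the definitions for different $L$ agree.

Let $W$ be the completion of $V$ under
\[
\|x\|=q_0(x)=\Bigl(\sum_m\|x(m)\|^2+\sum_lG_l(x)^2\Bigr)^{1/2}.
\]
All the seminorms extend by continuity. Put $W_M=\ker P_M$. Let $U$ be the closed span of the summands $H_k$ of all the blocks $E_m$. Our space is
\[
X=W/U .
\]
It is infinite dimensional, since the coordinate functionals of the summands $\R$ are bounded and vanish on $U$.

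\subsection*{First estimates}
By \eqref{smooth}, (ii) and downward induction,
\begin{equation}\label{kappa}
\kappa_{N_{l-1}}(S_l),\ \kappa_{N_{l-1}}(G_l)\le c_{l-1},\qquad\kappa_{N_l}(q_l)\le c_l .
\end{equation}
On arrays with levels above $l$ we have $n_l^{-1/2}q\le s_l\le q$ and $\Lambda_ls_l\le G_l\le\Lambda_lq$. By \eqref{smooth} and (iv),
\begin{equation}\label{small}
q(w)\le t\ \text{ and }\ s_l(w)\le\delta_lt\quad\Longrightarrow\quad G_l(w)\le t/\Lambda_l .
\end{equation}
Suppose that the levels of $w$ lie in $(l,M]$ and that all its entries are supported in $[M,\infty)$. If a term of a functional (A) or (B) does not vanish on $w$, then its support reaches $M$, so all later terms have levels above $M$. Thus at most one term acts, and for such arrays
\begin{equation}\label{onestep}
G_l(w)\le q(w)/\Lambda_l .
\end{equation}
It follows that for $x\in W_M$ and $j\le M$,
\begin{equation}\label{tail}
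S_j(x),\ G_j(x_{>M})\le\Lambda_jq_M(x),\qquad|G_j(x)-G_j(x_{>M})|\le\|x\|/\Lambda_j .
\end{equation}
Summing over $j\le l$ gives
\begin{equation}\label{tail2}
\|x\|\le2q_l(x)+8\Lambda_lq_M(x)\qquad(x\in W_M,\ 1\le l\le M).
\end{equation}
In particular $q_M$ is equivalent to the norm on $W_M$. As $\theta_m\ge n_m^{-1/2}q_m$, the seminorm $\theta_m$ is equivalent to the norm on $W_{m-1}$.

Put $\nu_M(x)^2=\sum_{m\le M}h_m(x(m))^2+q_M(x)^2$. Then $\nu_0$ is the norm and $\nu_j\le\nu_{j-1}\le2\Lambda_j\nu_j$. Hence
\begin{equation}\label{renorm}
\nu_M\le\|\cdot\|\le K_M\nu_M,\qquad\kappa_{N_M}(\nu_M)\le c_M,\qquad\text{where }K_M=\prod_{j\le M}2\Lambda_j .
\end{equation}
Since $\kappa_2(\nu_2)<\sqrt2$, the norm $\nu_2$ is uniformly non-square. So $W$ is reflexive by James's theorem \cite{Ja}, and the decomposition $(E_m)$ is shrinking.

\subsection*{Complemented copies in subquotients}
Fix an infinite dimensional subquotient $Y$ of $X$. Write $Y=Y_1/Y_2$ with closed subspaces $U\subset Y_2\subset Y_1\subset W$. We first check that (A) contains enough functionals.

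\begin{claim}\label{select}
Let $l\ge1$, and let $u_i\in W^*$ satisfy $|u_i|\le q_{M_i}$, where $M_i\to\infty$. There is a set $I$ of $n_l$ indices such that, for all signs and all $x\in W$,
\[
\Bigl|n_l^{-1/2}\sum_{i\in I}\pm u_i(x)\Bigr|\le2s_l(x_{>l}).
\]
\end{claim}

\begin{proof}
By the Hahn--Banach theorem, $u_i=\sum_{m>M_i}u_{i,m}$ with $\sum_m\theta_m^*(u_{i,m})^2\le1$. Let $\mu_i$ be the measure on the levels with masses $\theta_m^*(u_{i,m})^2$. Let $\mu$ be the finitely additive limit of the $\mu_i$ along a free ultrafilter. Write $D(A)$ for the set of descendants of members of $A$.

Given $\varepsilon>0$, there is an $M\ge l$ such that $\mu(D(A))\le\varepsilon$ for every finite $A\subset(M,\infty)$. Otherwise there are disjoint finite sets $A_r$ with $\mu(D(A_r))>\varepsilon$. For fixed $r$, the set $D(A_r)$ lies in finitely many $J_k$, so its members have boundedly many ancestors. Hence $\sum_{r'}\mu(D(A_r)\cap D(A_{r'}))<\infty$. Along a subsequence the sets $D(A_r)$ then have pairwise intersections of measure as small as we like, which contradicts $\mu\le1$.

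Choose the indices one at a time. If $A$ is the set of levels used so far, take a new index $i$ with $\mu_i(D(A))\le2\varepsilon$ and with $M_i$ beyond $M$ and beyond all supports used so far. Discard the $u_{i,m}$ with $m\in D(A)$, keep finitely many of the others, and compose them with $P_L$ for a large $L$. Since $(E_m)$ is shrinking, we get an array functional $u^i$ with $q^*(u^i)\le1$ and
\[
|u_i(x)-u^i(x_{>l})|\le2\sqrt\varepsilon\,q_l(x).
\]
The signed sums of the $u^i$, divided by $\sqrt{n_l}$, are of kind (A). The total error is at most $2\sqrt\varepsilon\,n_l\,s_l(x_{>l})$, so a small $\varepsilon$ suffices.
\end{proof}

The next step is where quotients need care, since the functional must annihilate $Y_2$ and also live on high levels.

\begin{claim}\label{deep}
For every $l\ge1$ there are $x\in Y_1\cap W_l$ and $x^*\in Y_2^\perp$ with $x^*(x)=1$, $\|x\|\le C$ and $|x^*|\le q_{l-1}$.
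\end{claim}

\begin{proof}
The spaces $Y_1'=(I-P_l)Y_1$ and $Y_2'=(I-P_l)Y_2$ are closed, and $Y_1'/Y_2'$ is infinite dimensional. For $M\ge l$ put $\rho_M=(q_l^2+\Lambda_l^2q_M^2)^{1/2}$. This is an equivalent norm on $W_l$. Let $\bar\rho_M$ be the quotient norm on $Y_1'/Y_2'$.

Take a normalized weakly null sequence $(\xi_i)$ in $Y_1'/Y_2'$ for which all the limits $\lim_i\bar\rho_M(\xi_i)$ exist. They decrease with $M$ and stay away from $0$, since $\rho_M\ge q_l$. Rescale so that their infimum is $1$, and fix an $M$ for which the limit is less than $2$.

Lift the $\xi_i$ to vectors with $\rho_M\le2$, pass to a weakly convergent subsequence, and subtract its limit, which lies in $Y_2'$. The new lifts are weakly null, and $Y_1\cap W_M$ has finite codimension in $Y_1'$. So perturbations tending to $0$ give, for large $i$, vectors $x_i\in Y_1\cap W_M$ with $\rho_M(x_i)\le5$. If $M_i\to\infty$ slowly enough, the $\rho_{M_i}$-distance from $x_i$ to $Y_2'$ exceeds $1/2$. Hence there are $x_i^*\in Y_2^\perp$ with $|x_i^*|\le\rho_{M_i}$ and $x_i^*(x_i)\ge1/2$. Write $x_i^*=v_i+\Lambda_lu_i$ with $|v_i|\le q_l$ and $|u_i|\le q_{M_i}$.

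Apply Claim \ref{select} to $(u_i)$. Let $x$, $x^*$ and $v$ be the sums $n_l^{-1/2}\sum_{i\in I}\pm$ of the $x_i$, $x_i^*$ and $v_i$, all with the same random signs. With $\beta=2+q_l^*(v)$ we have
\[
|x^*|\le q_l^*(v)\,q_l+2G_l\le\beta\,q_{l-1}.
\]
By \eqref{type} and \eqref{kappa}, $\Ave\beta^2\le C$ and $\Ave\rho_M(x)^2\le C$. By \eqref{tail2}, $\Ave\|x\|^2\le C$. Also $\Ave x^*(x)\ge1/2$. So for some choice of signs $x^*(x)>\beta\|x\|/C$, and it remains to rescale.
\end{proof}

\begin{claim}\label{level}
For every $m\ge1$ there are $x\in Y_1\cap W_m$ and $x^*\in Y_2^\perp$ with $x^*(x)=1$, $|x^*|\le\theta_m$ and $q_m(x)\le C/\Lambda_m$. Moreover $\|x\|\le C$, and
\begin{equation}\label{off}
\Bigl(\sum_{j>k,\ j\ne m}\theta_j(x)^2\Bigr)^{1/2}\le C/\Lambda_{k+1}\qquad(k<m).
\end{equation}
\end{claim}

\begin{proof}
Take pairs $(x_i,x_i^*)$ from Claim \ref{deep} for $l=m+i$, and apply Claim \ref{select} at level $m$. Put
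\[
x=n_m^{-1/2}\sum_{i\in I}\pm x_i,\qquad x^*=\tfrac12\Lambda_mn_m^{-1/2}\sum_{i\in I}\pm x_i^* .
\]
Then $|x^*|\le G_m\le\theta_m$ and $\Ave x^*(x)=\Lambda_m/2$, while $\Ave q_m(x)\le C$ by \eqref{type}. Choose signs with $x^*(x)>\Lambda_mq_m(x)/C$, and rescale $x$. Now \eqref{tail2} gives $\|x\|\le C$. For $j<m$, \eqref{tail} gives $\theta_j(x)\le C\Lambda_j/\Lambda_m+C/\Lambda_j\le C/\Lambda_j$. This proves \eqref{off}.
\end{proof}

\begin{claim}\label{copies}
Let $F\in\cC$, and let $E\subset Y$ and $E'\subset Y^*$ be finite dimensional. There are operators $A:F\to Y$ and $B:Y\to F$ of norm at most $C$ with $BA=I_F$, $B|_E=0$ and $A^*|_{E'}=0$.
\end{claim}

\begin{proof}
Fix $k$ and write $n=n_k$, $d=d_k$. For $i=1,\dots,n$ in turn, put $m_i=\sigma_k(f_1,\dots,f_{i-1})$ and take $(x_i,x_i^*)$ from Claim \ref{level} at level $m_i$. Then choose a finitely supported rational $f_i$ with
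\[
|f_i|\le\theta_{m_i},\qquad\|f_i-x_i^*\|\le1/\Lambda_{k+1}.
\]
This is possible because $x_i^*P_L\to x_i^*$, and $\theta_{m_i}^*$ is a norm on the functionals supported in $[m_i,L]$. With $(e_\alpha)$ the unit vectors of $F_k=\R^d$, define $A_k:F_k\to Y$ and $B_k:W\to F_k$ by
\[
A_ka=\sqrt{d/n}\,\sum_ia_{\alpha(i)}x_i+Y_2,\qquad B_kx=\sqrt{d/n}\,\sum_ix_i^*(x)\,e_{\alpha(i)} .
\]
Since $B_k$ vanishes on $Y_2$, it also acts on $Y$. For $i\ne i'$ we have $|x_i^*(x_{i'})|\le C/\Lambda_{k+1}$ by \eqref{off}. Therefore
\[
\|B_kA_k-I\|\le Cdn\Lambda_k/\Lambda_{k+1}\le C/n .
\]

We estimate $B_k$ first. Let $\|b\|_{F_k^*}\le1$, so that $|b|\le\Lambda_k$. Replacing each $x_i^*$ by $f_i$ changes $\langle b,B_kx\rangle$ by at most $\|x\|$. The resulting expression is
\[
2|b|\,\phi(x_{>k})+n^{-1/2}\sum_i\langle b,\pi_k(x(m_i))\rangle ,
\]
with $\phi$ of kind (B). Its modulus is at most $2G_k(x)+(\sum_i\|x(m_i)\|^2)^{1/2}$. Hence $\|B_k\|\le4$.

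We now estimate $A_k$. Let $\|a\|=1$, and choose $\tilde a\in H_k$ of norm $1$ with $\pi_k\tilde a=a$. Let $z_i\in U$ have the single nonzero coordinate $z_i(m_i)=\tilde a$. Put
\[
y_i=\sqrt d\,a_{\alpha(i)}x_i+z_i,\qquad y=n^{-1/2}\sum_iy_i,\qquad z=n^{-1/2}\sum_iz_i .
\]
Then $y\in Y_1\cap W_k$ represents $A_ka$. We show that $\|y\|\le C$.

By \eqref{onestep}, $G_j(z_i)\le\|z_i\|/\Lambda_j$ for all $j$, and so $\|z_i\|\le2$. Also $S_j(z_i)=0$ for $j>k$, $j\neq m_i$. Let $w$ be the array with entry $n^{-1/2}y_i$ at level $m_i$ for each $i$, and zero elsewhere. Using $|a|\le1$ and \eqref{off}, we get
\begin{equation}\label{main}
y_{>k}=w+w',\qquad q(w)\le C,\qquad q(w')\le C\sqrt{nd}/\Lambda_{k+1}\le C/n^3 .
\end{equation}

We check that $s_j(w)\le C\delta_j$ for all $j\le k$. The level $m_{i'}$ is a descendant of $m_i$ whenever $i<i'$. So at most one term of a functional of kind (A) acts on $w$. Functionals of kind (B) with $j<k$ vanish on $w$, since their levels lie in $J_j$.

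Consider then a functional of kind (B) with $j=k$, given by $b$ and $f_1',f_2',\dots$. Since $\sigma_k$ is injective, its levels are $m_1,\dots,m_{i_0}$ for some $i_0$, followed by levels where $w$ is zero, and $f_i'=f_i$ for $i<i_0$. We have $x_i(m_i)=0$ and $x_i^*(z_i)=0$. So for $i<i_0$ the $i$th term contributes
\[
\frac1{2n}\bigl(d\,b_{\alpha(i)}a_{\alpha(i)}-\langle b,a\rangle\bigr),
\]
with an error of at most $Cd/(n\Lambda_{k+1})$. These numbers add up to zero over any $d$ consecutive indices. At most $d$ terms are left over, including the one with $i=i_0$, and each is at most $Cd/n$. The total is at most $Cd^2/n\le C\delta_k$, as required.

For $j\le k$ write $y_{>j}=y_{(j,k]}+w+w'$. By \eqref{onestep}, \eqref{small} and \eqref{main},
\[
G_j(y)\le(\|y\|+C)/\Lambda_j .
\]
Next, $\sum_jS_j(z)^2=\|\tilde a\|^2=1$. For $j\le k$, \eqref{tail} gives $S_j(x_i)\le C\Lambda_j/\Lambda_{k+1}$, and so $S_j(y-z)\le C/\Lambda_j$. Finally $q_k(y)\le C$ by \eqref{main}. Adding up, $\|y\|\le C+\|y\|/2$. Thus $\|A_k\|\le C$.

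For all large $k$, the space $F$ is $2$-isomorphic to a $1$-complemented subspace of $F_k$. So we may regard $A_k$ and $B_k$ as operators from and to $F$, with bounded norms and with $B_kA_k\to I_F$. The vectors $A_ka$ have bounded representatives in $W_k$, so they tend weakly to $0$. The operators $B_k$ vanish on $V_k$, so they tend pointwise to $0$. Choose finite rank projections $P$ and $Q$ on $Y$ such that $P$ has range $E$ and $Q^*$ has range $E'$. Then $\|QA_k\|\to0$ and $\|B_kP\|\to0$. For large $k$ take $A=(I-Q)A_k$ and $B=(B'A)^{-1}B'$, where $B'=B_k(I-P)$.
\end{proof}

Assertion (b) follows at once. By Minkowski's inequality, $\kappa_N(L_r)\le N^{1/2-1/r}$ for $r\ge2$. Choose $r>2$ with $N_{k-1}^{1/2-1/r}\le c_{k-1}$. Then $\ell_r^n$ is $\sqrt2$-isomorphic to a model as long as $n^{1/2-1/r}\le\Lambda_k$: take $p_k$ to be its norm and $h=n^{1/r-1/2}\|\cdot\|_2$. So $\cC$ has members arbitrarily far from Euclidean space. By Claim \ref{copies}, each of them embeds with constant $C$ in every finite codimensional subspace of $Y$.

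\subsection*{The bases}
Three more facts are needed. The first is a converse to Claim \ref{copies}.

\begin{claim}\label{far}
For each $M\ge0$ there is a subspace $Y^M\subset Y$ of codimension at most $b_M$, where $b_M$ depends only on $\dim V_M$ and $Y^0=Y$, with the following property. If $N_M$ satisfies \eqref{euclid} for $n=5^d$, then every subspace of $Y^M$ of dimension at most $d$ is $C$-isomorphic to a member of $\cC$.
\end{claim}

\begin{proof}
First let $E\subset W_M$ have dimension at most $5^d$. By \eqref{euclid} and \eqref{kappa}, there is a Euclidean norm $h$ on $E$ with $\sqrt2\,q_M\le h\le4\sqrt2\,q_M$. For $j\le M$ put $p_j(x)^2=S_j(x)^2+G_j(x_{>M})^2$. By \eqref{kappa} and \eqref{tail}, $h$ and the $p_j$ define a model, and $|\theta_j(x)-p_j(x)|\le\|x\|/\Lambda_j$. So $E$ is $C$-isomorphic to this model.

Now let $\mathcal B$ be the unit ball of $Y_1$. Cover $P_M\mathcal B$ by at most $5^{\dim V_M}$ translates of $\frac12P_M\mathcal B$, centered at images of points of $\mathcal B$. Let $R$ be the span of those points. By iteration, $P_M\mathcal B\subset P_M(2\mathcal B\cap R)$. Thus each $x\in\mathcal B$ is congruent modulo $R$ to an element of $3\mathcal B\cap W_M$. If $\bar R$ is the image of $R$ in $Y$, it follows that $Y/\bar R$ is $3$-isomorphic to a quotient of $Y_1\cap W_M$.

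Let $Y^M$ be the common kernel of at most $5^{\dim\bar R}$ norm one functionals which $2$-norm $\bar R$. Then $Y^M$ embeds in $Y/\bar R$ with constant $3$. Given a subspace of $Y^M$ of dimension at most $d$, lift a $\frac12$-net of its unit ball to $W_M$. This shows that it is $C$-isomorphic to a quotient of a subspace $E$ as above.
\end{proof}

The second fact is a soft version of the approximation results in \cite{J} and \cite{JS}.

\begin{claim}\label{uap}
For all $K$ and $n$ there is an integer $L$ with the following property. Let $Z$ be $K$-isomorphic to a space with $\kappa_L\le2$, and let $E\subset Z$ and $E'\subset Z^*$ have dimension at most $n$. Then some operator $T$ on $Z$, of rank at most $L$ and norm at most $3$, satisfies $T|_E=I_E$ and $T^*|_{E'}=I_{E'}$.
\end{claim}

\begin{proof}
Otherwise there is a counterexample $(Z_L,E_L,E_L')$ for each $L$. A free ultraproduct of the $Z_L$ is isomorphic to a Hilbert space. So its dual is the ultraproduct of the duals \cite{H}, and it has the metric approximation property, as does every reflexive space with the approximation property \cite[Section 1.e]{LT}.

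Let $\varepsilon>0$. By reflexivity and Mazur's theorem, there is a finite rank contraction $S$ on the ultraproduct which is within $\varepsilon/2$ of the identity on the ultraproduct of the $E_L$, and whose adjoint is within $\varepsilon/2$ of the identity on that of the $E_L'$. It is an ultraproduct of operators $S_L$ of bounded rank. For arbitrarily large $L$ we then have $\|S_L\|\le2$, $\|(I-S_L)|_{E_L}\|\le\varepsilon$ and $\|(I-S_L^*)|_{E_L'}\|\le\varepsilon$.

Take projections $P$ and $Q$ of norm at most $n$ such that $P$ has range $E_L$ and $Q^*$ has range $E_L'$. Define $T$ by $I-T=(I-Q)(I-S_L)(I-P)$. Then $\|T-S_L\|\le n(n+2)\varepsilon$, and the rank of $T$ is bounded independently of $L$. For small $\varepsilon$ this is a contradiction.
\end{proof}

The third fact is a vector valued form of the classical observation that indicators of intervals are multipliers on Sobolev spaces of order less than $1/2$.

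\begin{claim}\label{besov}
For each $D\in\cC$ of dimension $d$ there is a $D'\in\cC$ of dimension at most $2d^3$ such that $D\oplus_2D'$ has a basis with constant at most $C$.
\end{claim}

\begin{proof}
Take a Euclidean norm with $|v|\le\|v\|\le\sqrt d\,|v|$ on $D$, and let $R$ be the least integer with $2^R\ge d^2$. For $0\le r\le R$ put $\|v\|_r^2=|v|^2+2^{-r/2}\|v\|^2$. Then $(D,\|\cdot\|_r)\in\cC$, and
\[
\|v\|\le\|v\|_0\le\sqrt2\,\|v\|,\qquad\|v\|_R\le\sqrt2\,|v|,\qquad\|v\|_r\le2^{|r-s|/4}\|v\|_s .
\]
Consider the functions $f:[0,1)\to D$ which are constant on dyadic intervals of length $2^{-R}$. Let $\Delta_0f$ be the mean of $f$, let $\Delta_1f,\dots,\Delta_Rf$ be its dyadic martingale differences, and put
\[
\tn f^2=\sum_r\int\|\Delta_rf\|_r^2 .
\]
The Haar expansion identifies this space with $(D,\|\cdot\|_0)\oplus_2D'$, where $D'\in\cC$ and $\dim D'\le2d^3$.

We show that multiplication by $1_{[0,t)}$ has norm at most $C$ when $t<1$ is a multiple of $2^{-R}$. Let $f=\Delta_sf$, and let $I$ be the dyadic interval of length $\min(1,2^{1-s})$ containing $t$. On $I$ the function $\|f\|_s$ is a constant $a$, and $a|I|^{1/2}\le\tn f$. Write $1_{[0,t)}f=f'+u$ with $u=1_{[0,t)\cap I}f$. Then $f'=\Delta_sf'$ and $\tn{f'}\le\tn f$. Each $\Delta_ru$ is supported on one interval of length at most $2^{1-r}$, and $\|\Delta_ru\|_s\le2a\min(1,2^r|I|)$. Hence
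\[
\Bigl(\int\|\Delta_ru\|_r^2\Bigr)^{1/2}\le C\,2^{|r-s|/4}\,2^{-|r-s|/2}\,\tn f .
\]
Summing over $s$ and using Young's inequality proves the bound.

For a dyadic interval $I$ of length $2^{-R}$, the same computation gives $\tn{1_Iv}\le C|I|^{1/2}|v|$. Also $\tn f^2\ge\int|f|^2$. So if $(e_\alpha)$ is orthonormal in $D$, the vectors $1_Ie_\alpha$, ordered first by $I$ and then by $\alpha$, form a basis with constant at most $C$.
\end{proof}

We can now specify $N_M$. Put $R_0=0$. When $N_M$ is to be chosen, $K_M$ and $R_M$ are known. So is $b_{M+1}$, because $V_{M+1}$ involves only $H_1,\dots,H_M$. Let $L_M$ be given by Claim \ref{uap} for $K=K_M$ and $n=R_M+b_{M+1}+1$, and put $R_{M+1}=L_M+2L_M^3$. We require that $N_M\ge L_M$ and that $N_M$ satisfies \eqref{euclid} for $n=5^{L_M}$. None of this depends on $Y$.

To prove (a), let $(y_M)_{M\ge0}$ be dense in $Y$. Starting from $\Pi_0=0$, we construct projections $\Pi_M$ on $Y$ with
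\[
\|\Pi_M\|\le C,\qquad\operatorname{rank}\Pi_M\le R_M,\qquad\ker\Pi_M\subset Y^M .
\]
Given $\Pi_M$, put $E=\Pi_MY+\R y_M$ and $E'=\Pi_M^*Y^*+(Y^{M+1})^\perp$. By \eqref{renorm}, Claim \ref{uap} gives an operator $T$ of rank at most $L_M$ and norm at most $3$ which fixes $E$ and whose adjoint fixes $E'$.

The space $D=(T-T^2)Y$ is annihilated by $E'$, so it lies in $\ker\Pi_M\subset Y^M$. By Claims \ref{far} and \ref{copies}, there are $A:D\to Y$ and $B:Y\to D$ of norm at most $C$ with $BA=I_D$, $BT=0$ and $TA=0$. Consider the maps
\[
T+B:Y\to TY,\qquad I+A(I-T):TY\to Y .
\]
For $e\in TY$ we have $(T+B)(e+A(I-T)e)=Te+(I-T)e=e$. Hence
\[
\Pi'=(I+A(I-T))(T+B)
\]
is a projection of rank at most $L_M$. Its norm is at most an absolute constant, regardless of $\|\Pi_M\|$. It fixes $E$, and its adjoint fixes $E'$. In particular $\Pi'\Pi_M=\Pi_M\Pi'=\Pi_M$ and $\ker\Pi'\subset Y^{M+1}$.

The space $D_1=(\Pi'-\Pi_M)Y$ also lies in $Y^M$ and has dimension at most $L_M$. By Claims \ref{far} and \ref{besov}, there is a $D_1'\in\cC$ of dimension at most $2L_M^3$ such that $D_1\oplus_2D_1'$ has a basis with constant at most $C$. By Claim \ref{copies}, there are $A_1:D_1'\to Y$ and $B_1:Y\to D_1'$ of norm at most $C$ with $B_1A_1=I$, $B_1\Pi'=0$ and $\Pi'A_1=0$. Put
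\[
\Pi_{M+1}=\Pi'+A_1B_1 .
\]
This projection has the three required properties, fixes $y_M$, and satisfies $\Pi_{M+1}\Pi_M=\Pi_M\Pi_{M+1}=\Pi_M$.

The spaces $(\Pi_{M+1}-\Pi_M)Y$ therefore form a finite dimensional decomposition of $Y$ with constant at most $C$. Each of them is $C$-isomorphic to the corresponding $D_1\oplus_2D_1'$. Listing their bases one after another gives a basis of $Y$ with constant at most $C$. This proves (a).

\begin{remark}
The freedom in (iii) yields (c). Run the construction twice, to produce $Z_1$ and $Z_2$. Choose the two numbers $N_0$ first, and then perform the steps of the two constructions alternately. Suppose that the $t$th step overall is step $k$ of one of them. Choose $\rho_t>2$ with $N_{k-1}^{1/2-1/\rho_t}\le c_{k-1}$, and choose $a_t>a_{t-1}$ (with $a_0=0$) such that
\[
2^{n(1/2-1/\rho_t)}\ge(n+1)^3\qquad(n\ge a_t).
\]
Both numbers can be fixed as soon as step $t-2$ is complete. So at step $t$ we may require $\Lambda_k\ge3\cdot2^{a_{t+1}}$.

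Put $r_n=\rho_t$ for $a_t\le n<a_{t+1}$, and $r_n=2$ for $n<a_1$. Let $\Gamma_n$ be disjoint sets with $3\cdot2^n$ elements. The complex space $\ell_{r_n}(\Gamma_n)$, regarded as a real space, is $\sqrt2$-isomorphic to a model for one of the two constructions. By Claim \ref{copies} and induction, there are operators
\[
A_n:\ell_{r_n}(\Gamma_n)\to Z_1\oplus Z_2,\qquad B_n:Z_1\oplus Z_2\to\ell_{r_n}(\Gamma_n)
\]
of norm at most $C$, with $B_nA_n=I$ and $B_nA_{n'}=0$ for $n\ne n'$.

We use Davie's construction \cite{D} in the form given in \cite[Section 2]{CGJ}. It provides finitely supported complex functions $e_j^n$ on $\bigcup\Gamma_n$, for $n\ge0$ and $1\le j\le2^n$, with complex linear span $\mathcal E$. They have biorthogonal functionals $\alpha_j^n$, each a finite combination of point evaluations. For $n\ge1$ and $g\in\Gamma_n$ there is also a function $\Phi_g^n\in\mathcal E$, supported on $\Gamma_{n-1}\cup\Gamma_n\cup\Gamma_{n+1}$, with $|\Phi_g^n|\le C(n+1)^{1/2}2^{-n/2}$. For every complex linear map $T$ from $\mathcal E$ to its pointwise closure, the numbers $\beta^n(T)=2^{-n}\sum_j\alpha_j^n(Te_j^n)$ satisfy
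\begin{equation}\label{davie}
\beta^{n+1}(T)-\beta^n(T)=\frac1{|\Gamma_n|}\sum_{g\in\Gamma_n}(T\Phi_g^n)(g).
\end{equation}

Embed $\mathcal E$ in $Z_1\oplus Z_2$ by $f\mapsto\sum_nA_n(f|_{\Gamma_n})$, and let $E$ be the closure. Through the $B_n$, each $x\in E$ determines a function in the pointwise closure of $\mathcal E$, bounded by $C\|x\|$. By the choice of $r_n$, the vectors $\Phi_g^n$ and $i\Phi_g^n$ have norm $O(n^{-5/2})$ in $E$. So the vectors $n^2\Phi_g^n$ and $n^2i\Phi_g^n$ form a relatively compact set.

For a bounded real linear operator $T$ on $E$, define $T^cf=\frac12(Tf-iT(if))$ for $f\in\mathcal E$, as a function on $\bigcup\Gamma_n$. This map is complex linear. By \eqref{davie}, $\beta(T)=\lim_n\operatorname{Re}\beta^n(T^c)$ exists and is continuous for uniform convergence on compact sets. We have $\beta(I)=1$. On the other hand, $\beta$ vanishes on rank one operators with range in $\mathcal E$, and hence on all finite rank operators. Thus $E$ fails the approximation property.
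\end{remark}

The bound on the basis constants in (a) is a purely infinite dimensional phenomenon. For $r>2$, Szarek \cite{S} found $n$-dimensional subspaces of $L_r$ with basis constant at least $cn^{(1/2-1/r)/2}$, where $c>0$ is absolute. By Lewis's theorem \cite{L}, they are $n^{1/2-1/r}$-isomorphic to $\ell_2^n$. So, as in the proof of (b), they are $\sqrt2$-isomorphic to models for suitable $r$ and $n$, with $n^{1/2-1/r}$ as large as we like. Every infinite dimensional subquotient of $X$ therefore contains uniformly complemented finite dimensional subspaces with arbitrarily large basis constants.

Our spaces differ from those of \cite{CGJ}, which are asymptotically Hilbertian, have type $2$, and have unconditional bases. The failure of the first of these properties is what makes the borrowing possible. We do not know whether a space with properties (a) and (b) can have type $2$.

\end{document}
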